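\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Characterizing irreversibility at absolute zero beyond Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard entropy production of an open quantum system diverges when the reservoir reaches zero temperature. The Wigner entropy removes this divergence for Gaussian states, and the Wehrl entropy does so for linearly damped modes and spins. Here we give a formulation that needs no phase space. It uses a function of the von Neumann entropy, and its entropy flux is the heat current divided by a strictly positive effective temperature. For a damped oscillator, it extends the Wigner entropy production to all states of finite energy. For finite-level systems, we prove the second law with the reservoir temperature $T$ replaced by $T+T_0$, for every state, every drive and every $T\geq0$. Given a non-degenerate ground state, a suitable $T_0>0$ exists if and only if no excited state is dark and the first excited level decays at a single rate. An efficiency bound strictly below Carnot's follows.
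\end{abstract}

\maketitle

An excited atom left in a dark room emits a photon and settles into its ground state. Few processes are more plainly irreversible. Yet if we ask {\it how} irreversible this one is, thermodynamics has little to say. The released heat must be divided by the temperature of the radiation, so in a perfectly dark room the answer is infinite, however weakly the atom was excited.

The same happens in the theory of open quantum systems. Let $S$ be the von Neumann entropy of the system and $\Phi_E$ the heat current into a reservoir at temperature $T$. The entropy production rate
\begin{equation}\label{spohn}
\Pi=\dot S+\Phi_E/T
\end{equation}
is non-negative~\cite{Spohn,Alicki}, but diverges as $T\to0$. Batalh\~ao {\it et al.}~\cite{Batalhao} identified this as a main shortcoming of the theory. Following Ref.~\cite{Wigner}, they presented a remedy in which $S$ is replaced by the R\'enyi-2, or Wigner, entropy. It applies to Gaussian states of bosons, which remain the setting of its recent developments~\cite{Medina,Geometric}.

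The widest extension known to us uses the Wehrl entropy. It covers linearly damped modes, and spins whose jump operators are $J_\pm$ and $J_z$~\cite{Spin,Goes,RMP}. That entropy is changed by nonlinear Hamiltonians, and its flux need not approach the Clausius value: for a hot spin $1/2$ it tends to $\Phi_E/3T$~\cite{Spin}. Other remedies need information from outside the system. The zero-temperature Landauer bound of Ref.~\cite{Timpanaro} uses the heat capacity of the reservoir. Passivity deformation~\cite{Uzdin} assigns the cold reservoir a fictitious positive temperature, as we shall do, but this is proportional to the smallest level spacing of that reservoir. Detector noise can also make a measured entropy production finite~\cite{Nguyen}.

This paper constructs a second law that stays finite at $T=0$ for generic finite-level systems coupled to Markovian thermal reservoirs. In Sec.~\ref{setting} we define the entropy and treat the oscillator. Sec.~\ref{finite} states and proves the main result. Sec.~\ref{limits} shows that its two conditions on the decay rates are necessary.

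\section{A finite entropy production: the damped oscillator}
\label{setting}

We set $\hbar=k_B=1$. The Hamiltonian $H$ has a non-degenerate ground state $|0\rangle$ of zero energy. Its Gibbs states are $\pi_\beta=e^{-\beta H}/Z_\beta$, with energy $U(T)$ at $T=1/\beta$. To any state $\rho$ we assign the temperature $T_\rho\in[0,\infty]$ of the Gibbs state with the same von Neumann entropy, as in Refs.~\cite{AlickiFannes,Bera,Elouard}.

By an {\it effective temperature} we mean a Lipschitz function with $\Theta(T)\geq T$ and $\Theta(0)>0$. Given one, we define
\begin{equation}\label{entropy}
S_\Theta(\rho)=\int_0^{T_\rho}\frac{\ud U(T')}{\Theta(T')},\qquad \Phi_\Theta=\frac{\Phi_E}{\Theta(T)}.
\end{equation}
Since $\ud U=T'\ud S$ along the Gibbs states, the entropy production rate is
\begin{equation}\label{rate}
\Pi_\Theta=\dot S_\Theta+\Phi_\Theta=\frac{T_\rho}{\Theta(T_\rho)}\,\dot S+\frac{\Phi_E}{\Theta(T)}.
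\end{equation}
The entropy $S_\Theta$ is an increasing function of $S$. It is therefore conserved by all unitaries and cannot be lowered by dephasing. The flux is finite at $T=0$. What has to be proved is that $\Pi_\Theta\geq0$.

Consider first $H=\omega N$, with $N=a^\dagger a$, and the dissipator $\mathcal D=\gamma(\bar n+1)\mathcal L[a]+\gamma\bar n\mathcal L[a^\dagger]$, where $\mathcal L[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. Choose $\Theta=\omega(\bar n+1/2)$. Let $\nu$ be the occupation of the thermal state with entropy $S(\rho)$, known as the entropy photon number~\cite{Guha}. Eq.~\eqref{entropy} gives
\begin{equation}
S_\Theta=\ln(2\nu+1),\qquad \Phi_\Theta=\gamma\,\frac{\langle N\rangle-\bar n}{\bar n+1/2}.
\end{equation}
This is the flux of Refs.~\cite{Batalhao,Wigner}. A Gaussian state is unitarily equivalent to a thermal one, so on such states $S_\Theta$ equals the R\'enyi-2 entropy $S_2=-\ln\tr\rho^2$, and $\Pi_\Theta$ is the Wigner entropy production rate. (For Gaussian states, the differential form of Eq.~\eqref{entropy} was noted in Ref.~\cite{Medina}.) For a general state, $\Pi_\Theta=-\dot{\mathcal K}$, where
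\begin{equation}
\mathcal K=\xi-1-\ln\xi+\frac{\langle N\rangle-\nu}{\bar n+1/2},\qquad \xi=\frac{2\nu+1}{2\bar n+1}.
\end{equation}
Thermal states are the unique minimizers of the energy at fixed entropy. Hence $\mathcal K\geq0$, with equality only in equilibrium.

\smallskip
{\it Theorem 1. For every state of finite energy and every $\bar n\geq0$, the entropy produced up to time $t$ is finite and obeys}
\begin{equation}\label{osc}
\mathcal K(\rho_0)-\mathcal K(\rho_t)\geq(1-e^{-\gamma t})\,\mathcal K(\rho_0)\geq0.
\end{equation}

The proof rests on a theorem of De Palma, Trevisan and Giovannetti~\cite{DTG}: among inputs of given entropy, the thermal state minimizes the output entropy of any one-mode phase-covariant Gaussian channel. With $\lambda=e^{-\gamma t}$, it gives $\nu_t\geq\lambda\nu_0+(1-\lambda)\bar n$. By concavity of the logarithm,
\[
S_\Theta(\rho_t)-S_\Theta(\rho_0)\geq\ln\Big(\lambda+\frac{1-\lambda}{\xi_0}\Big)\geq-(1-\lambda)\ln\xi_0 .
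\]
The integrated flux is $(1-\lambda)(\langle N\rangle_0-\bar n)/(\bar n+1/2)$. Adding the two yields Eq.~\eqref{osc}. A squeezed reservoir is covered as well, by conjugating $a$ and $N$ with the squeezing unitary.

The R\'enyi-2 entropy itself would not do. Take $\bar n>0$ and $\rho=\pi_\beta+\epsilon X$, with $X=|m\rangle\langle m|-|0\rangle\langle0|$. Then
\[
\dot S_2+\Phi_\Theta=\epsilon\left[\frac{\gamma m}{\bar n+1/2}-\frac{2\tr(\pi_\beta\mathcal DX)}{\tr\pi_\beta^2}\right]+O(\epsilon^2).
\]
The second term in the bracket is bounded in $m$. For large $m$ and small $\epsilon<0$, the rate is therefore negative.

\section{Entropy production in finite-level systems}
\label{finite}

We now take a system of dimension $d<\infty$, for which no counterpart of the theorem of Ref.~\cite{DTG} is available. It obeys $\dot\rho=-i[H+V(t),\rho]+\mathcal D\rho$, with an arbitrary drive $V(t)$ and a thermal dissipator of the Davies form~\cite{Davies}
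\begin{equation}\label{davies}
\mathcal D=\sum_k\Big(\mathcal L[A_k]+e^{-\omega_k/T}\mathcal L[A_k^\dagger]\Big).
\end{equation}
Here $[H,A_k]=-\omega_kA_k$ with $\omega_k>0$, and the rates are absorbed in the $A_k$. The heat current is $\Phi_E=-\tr(H\mathcal D\rho)$. Dephasing terms may be added, as they raise $\dot S$ and leave $\Phi_E$ unchanged.

Let $P_0=|0\rangle\langle0|$. Let $P_1$ project on the first excited level, of energy $\Delta$ and degeneracy $g$, and put $P_2=1-P_0-P_1$. The decay operator $\Gamma=\sum_kA_k^\dagger A_k$ commutes with $H$. We impose two conditions on it:
\begin{itemize}
\item[(i)] No excited state is dark: $\ker\Gamma$ is spanned by $|0\rangle$.
\item[(ii)] The first excited level has a single decay rate: $\Gamma P_1=\gamma_1P_1$.
\end{itemize}
For a non-degenerate spectrum, (ii) is automatic and (i) says that each excited level has some downward transition.

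\smallskip
{\it Theorem 2. For every $H$ and $\kappa\geq1$ there is a $T_*>0$ with the following property. Suppose that (i) and (ii) hold, and that the non-zero eigenvalues of $\Gamma$ differ by at most a factor $\kappa$. Then, for every $T\geq0$ and every state of full rank,
\begin{equation}\label{main}
-\Big(\dot S+\frac{\Phi_E}{T_\rho}\Big)\leq\frac{T\dot S+\Phi_E}{T_*}.
\end{equation}
Consequently, for $\Theta=T+T_0$ with $0<T_0\leq T_*$,}
\begin{equation}\label{second}
\Pi_\Theta\geq\frac{T_\rho}{T_\rho+T_0}\,\frac{1-T_0/T_*}{T+T_0}\,(T\dot S+\Phi_E)\geq0.
\end{equation}

Thus a single entropy serves for all temperatures and all such couplings. The $A_k$ may depend on $T$, for instance through Bose factors $\bar n_k+1$, whose ratios are bounded. States of full rank keep full rank under the evolution. By continuity, the integrated law
\begin{equation}\label{integrated}
S_\Theta(\rho_t)-S_\Theta(\rho_0)+\int_0^t\frac{\Phi_E}{T+T_0}\ud t'\geq0
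\end{equation}
then holds for {\it every} initial state, and all its terms are finite. The standard theory is recovered as $T_0\to0$, because $0\leq S-S_\Theta\leq T_0\int_0^\infty T^{-2}\ud U(T)$ and the integral converges.

Eq.~\eqref{second} follows from Eq.~\eqref{main} and the identity
\[
\Pi_\Theta=\frac{T_\rho\,[\,T\dot S+\Phi_E+T_0(\dot S+\Phi_E/T_\rho)\,]}{(T_\rho+T_0)(T+T_0)} .
\]
Eq.~\eqref{main} also has a meaning of its own. The work extractable by unitaries per copy of $\rho$, in the limit of many copies, is $\mathcal E=\tr\rho H-U(T_\rho)\geq0$~\cite{AlickiFannes}. A single reservoir can create extractable work out of free energy~\cite{Biswas}. Eq.~\eqref{main} says that it does so at a rate no larger than $T_\rho/T_*$ times the rate at which it dissipates free energy. The next three subsections prove this inequality.

\subsection{Connection with the relative entropy}

Choose units with $\Delta=1$. Eq.~\eqref{main} is homogeneous in $\mathcal D$, so we may assume $1-P_0\leq\Gamma\leq\kappa$. At most $d^2$ jump operators per frequency are needed, so the allowed families $(A_k)$ form a compact set. The letters $C$ and $c$ denote positive constants that depend only on $H$ and $\kappa$ and may change from line to line. We write
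\begin{gather*}
s=1/T_\rho,\qquad u=\beta-s,\qquad G=\dot S+s\Phi_E=\Pi-u\Phi_E,\\
x=e^{-\beta},\qquad y=e^{-s},\qquad z=\max(x,y).
\end{gather*}
The case $T=0$ follows by continuity. It thus suffices to prove, for $T>0$,
\begin{equation}\label{goal}
-G\leq CT\,\Pi .
\end{equation}

Let $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ and $w_{kij}=|\langle\psi_j|A_k|\psi_i\rangle|^2$. Evaluating the traces in this basis gives, for any real $r$,
\begin{equation}\label{sum}
\dot S+r\Phi_E=\sum_{kij}w_{kij}\,(p_i-x^{\omega_k}p_j)\ln\frac{p_i}{e^{-r\omega_k}p_j}.
\end{equation}
For $r=\beta$ this is $\Pi$, and every term is non-negative. For $r=s$ it is $G$. We need three preliminary estimates.

The first is linear in $\rho$. From $1-b'/a\leq\ln(a/b')\leq a/b'-1$ we get $(a-b)\ln(a/b')\geq(1-b/b')(a-b')$. Applying this to each term of $G$,
\begin{equation}\label{linear}
\begin{aligned}
G&\geq\tr\rho M=\tr(\rho-\pi_s)M,\\
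M&=\sum_k(1-e^{-u\omega_k})(A_k^\dagger A_k-y^{\omega_k}A_kA_k^\dagger).
\end{aligned}
\end{equation}
Here $\tr\pi_sM=0$ because $A_k\pi_s=y^{\omega_k}\pi_sA_k$.

The second estimate is
\begin{equation}\label{coercive}
\beta\mathcal E+z\min(u^2,1)\leq C\,S(\rho\Vert\pi_\beta)\leq C(1+\beta)\,\Pi .
\end{equation}
Since $S(\rho)=S(\pi_s)$, we have $S(\rho\Vert\pi_s)=s\mathcal E$ and
\[
S(\rho\Vert\pi_\beta)=\beta\mathcal E+\int_s^\beta(\beta-r)\,\mathrm{Var}_{\pi_r}(H)\ud r .
\]
The bound $\mathrm{Var}_{\pi_r}(H)\geq e^{-r}/d^2$ gives the left inequality.

For the right one we follow the usual comparison with a spectral gap~\cite{DSC,KT}, checking that the gap survives at $T=0$. As $(a-b)\ln(a/b)\geq4(\sqrt a-\sqrt b)^2$, Eq.~\eqref{sum} gives $\Pi\geq4\mathcal Q(\sqrt\rho)$, where
\[
\mathcal Q(X)=\sum_k\|A_kX-x^{\omega_k/2}XA_k\|_2^2 .
\]
Let $X$ be Hermitian with $\mathcal Q(X)=0$. If $x=0$, condition (i) forces $X\propto P_0$. If $0<x\leq1$, then $Y=\pi_\beta^{-1/4}X\pi_\beta^{-1/4}$ commutes with every $A_k$. Long products of the $A_k$ vanish, so any non-zero subspace invariant under all of them contains a non-zero vector that they all annihilate. By (i), it contains $|0\rangle$. Hence $Y$ has a single eigenspace.

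In both cases $X\propto\sqrt{\pi_\beta}$. The second-lowest eigenvalue of $\mathcal Q$ is therefore positive. By compactness, it is bounded below uniformly in $x\in[0,1]$ and in $(A_k)$. Thus
\[
\Pi\geq c\,[1-(\tr\sqrt\rho\sqrt{\pi_\beta})^2]\geq c\,\|\sqrt\rho-\sqrt{\pi_\beta}\|_2^2 .
\]
Now let $f(\xi)=\xi\ln\xi-\xi+1$. If $\pi_\beta=\sum_a\pi_a|a\rangle\langle a|$, then $S(\rho\Vert\pi_\beta)=\sum_{ia}|\langle a|\psi_i\rangle|^2\pi_af(p_i/\pi_a)$. Replacing $f(\xi)$ by $(\sqrt\xi-1)^2$ turns this sum into $\|\sqrt\rho-\sqrt{\pi_\beta}\|_2^2$. Moreover,
\begin{equation}\label{fbound}
1\leq\frac{f(\xi)}{(\sqrt\xi-1)^2}\leq C\max(1,\ln\xi),
\end{equation}
and $\ln(p_i/\pi_a)\leq C(1+\beta)$. This proves Eq.~\eqref{coercive}.

The third estimate concerns the largest eigenvalue $p_*$ of $\rho$, whose eigenvector we call $\psi$:
\begin{equation}\label{q}
q\equiv1-p_*\leq Cy .
\end{equation}
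Put $h(p)=p\ln(e/p)$. The entropy $S(\rho)$ is at least the binary entropy of $q$, which is at least $c\,h(q)$ because $q\leq1-1/d$. On the other hand, summing over excited eigenstates of energy $E_a$,
\begin{equation}\label{Sgibbs}
S(\rho)=S(\pi_s)\leq\sum_{a}(1+sE_a)\,y^{E_a}\leq Ch(y).
\end{equation}
So $h(q)\leq Ch(y)$. This implies $q\leq C\sqrt y$, and hence $\ln(e/q)\geq c(1+s)$. Dividing $h(q)\leq Cy(1+s)$ by $\ln(e/q)$ gives Eq.~\eqref{q}.

\subsection{Reservoirs away from absolute zero}

Fix any $\beta_0$ and let $\beta\leq\beta_0$. In this subsection only, constants may depend on $\beta_0$. Since $-G\leq|u\Phi_E|$, it is enough to show that $|u\Phi_E|\leq C\Pi$.

Suppose first that $s>s_1$, for a large constant $s_1\geq\beta_0$. Keep the terms of $\Pi$ in which exactly one of $i,j$ equals $*$. By Eq.~\eqref{q}, each is at least $c\,s\,w_{kij}$. With $P^\perp=1-|\psi\rangle\langle\psi|$, their total weight is
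\[
\sum_k\big(\|P^\perp A_k\psi\|^2+\|P^\perp A_k^\dagger\psi\|^2\big).
\]
If the first terms all vanish, $\psi$ spans an invariant subspace and so equals $|0\rangle$. The second terms then add up to at least $\tr\Gamma P_1>0$. By compactness the weight is at least $c$. Therefore $\Pi\geq cs\geq c|u\Phi_E|$.

If $s\leq s_1$, Eq.~\eqref{coercive} gives $|u|\leq C\sqrt\Pi$. Together with Pinsker's inequality, it also gives $|\Phi_E|\leq C\|\rho-\pi_\beta\|_1\leq C\sqrt\Pi$. The claim follows.

\subsection{Cold reservoirs}

Now let $\beta\geq\beta_0$, where $\beta_0$ is taken large enough in terms of $H$ and $\kappa$. The difficulty is the small factor $T$ in Eq.~\eqref{goal}, which requires the leading negative terms of $G$ to cancel. We may assume $G<0$, so that $u\Phi_E>0$.

Fix $\delta\in(0,1/4]$ such that all Bohr frequencies are at least $2\delta$ and all energies on $P_2$ are at least $1+2\delta$. Write $n_l=\tr\rho P_l$ and $n=n_1+n_2$. The vector $A_k^\dagger|0\rangle$ vanishes unless $\omega_k=1$ or $\omega_k\geq1+2\delta$, and condition (ii) reads
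\begin{equation}\label{iso}
\sum_{\omega_k=1}A_k^\dagger P_0A_k=\gamma_1P_1 .
\end{equation}
As $A_kA_k^\dagger$ commutes with $H$, it follows that for $0\leq\xi\leq1$
\begin{equation}\label{up}
\sum_k\xi^{\omega_k}\tr\rho A_kA_k^\dagger\leq g\gamma_1\xi+C\xi^{2\delta}(\xi+n).
\end{equation}

We first show that
\begin{equation}\label{apriori}
n\leq Cz,\qquad\text{and}\qquad -G\leq Cy\ \text{ if }u>0 .
\end{equation}
If $u<0$, then $0>\Phi_E\geq2\delta n-C(x+x^{2\delta}n)$, so $n\leq Cx$. If $u>0$, put $m=1-e^{-u}\leq1$. The ratios $(1-e^{-u\omega_k})/m$ lie between $\min(1,\omega_k)$ and $\max(1,\omega_k)$. Eq.~\eqref{up} therefore still holds with these ratios inserted, and Eq.~\eqref{linear} gives
\begin{equation}\label{cool}
0>G/m\geq\gamma_1(n_1-gy)+cn_2-Cy^{2\delta}(y+n).
\end{equation}
For small $y$ this forces $n\leq Cy$, and for other $y$ that bound is trivial. Inserting it back gives $-G\leq Cy$.

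We shall also use $(a-b)\ln(a/b)\geq r(a-e^rb)$, valid for $r\geq0$. With $r=\delta\beta$, it shows that for any set $\mathcal I$ of triples $(k,i,j)$,
\begin{equation}\label{subset}
T\Pi\geq\delta\sum_{\mathcal I}w_{kij}\,(p_i-x^{\omega_k-\delta}p_j).
\end{equation}
There are four cases.

\smallskip
{\it (a) The system is much hotter: $s\leq\beta/2$.} We have $\|H\|n\geq\tr\rho H\geq\tr\pi_sH\geq y/d$ and $y\geq\sqrt x$. Taking all triples in Eq.~\eqref{subset} and using Eq.~\eqref{up},
\[
T\Pi\geq\delta\,[\,n-C(x^{3/4}+x^\delta n)\,]\geq cy .
\]
Eq.~\eqref{apriori} then gives Eq.~\eqref{goal}.

\smallskip
{\it (b) The temperatures nearly agree: $|u|\leq T^2$.} Write $M=\langle0|M|0\rangle+\mu H+R$, with $\mu=\gamma_1(1-e^{-u})$. The operator $R$ commutes with $H$, and $RP_0=0$. Also $\|R\|\leq C|u|$ and, by (ii), $\|RP_1\|\leq C|u|z^{2\delta}$. Hence $\tr\pi_sR^2\leq Cu^2z^{1+2\delta}$. With $X=\sqrt\rho-\sqrt{\pi_s}$, Eq.~\eqref{linear} and the Cauchy--Schwarz inequality give
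\[
-G\leq|\mu|\mathcal E+2\|X\|_2\sqrt{\tr\pi_sR^2}+\|R\|\,\|X\|_2^2 .
\]
By Eq.~\eqref{fbound}, $\|X\|_2^2\leq S(\rho\Vert\pi_s)=s\mathcal E$. By Eq.~\eqref{coercive}, $\mathcal E\leq C\Pi$ and $zu^2\leq C\beta\Pi$. Therefore
\[
-G\leq C(|u|+z^\delta)\,\beta\,\Pi\leq CT\Pi .
\]

\smallskip
In the two remaining cases $s>\beta/2$ and $|u|>T^2$. Then $z\leq\sqrt x$, and Eq.~\eqref{coercive} gives $\Pi\geq czT^5$. Consequently
\begin{equation}\label{absorb}
\beta z^{1+\delta}\leq CT\Pi ,
\end{equation}
so errors of this size are harmless. Furthermore $p_*\geq1-n\geq1-Cz$. The vector $\chi=(1-P_0)\psi$ obeys $\|\chi\|^2\leq n/p_*\leq Cz$.

Call a triple {\it principal} if $\omega_k=1$, $j=*$ and $i\neq *$. Let $\sum'$ run over all the others. We claim that
\begin{equation}\label{secondary}
\sum\nolimits'w_{kij}\,x^{\omega_k}p_j\leq Cx^{2\delta}z .
\end{equation}
If $j\neq*$, this follows from $p_j\leq Cz$. If $\omega_k\geq1+2\delta$, it follows from $x\leq z$. In the remaining terms $j=*$, and either $A_k^\dagger|0\rangle=0$ or $i=*$. Both possibilities give $w_{kij}\leq C\|\chi\|^2$, which proves the claim.

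The principal weights are $B_i=\sum_{\omega_k=1}w_{ki*}=\langle\psi_i|B|\psi_i\rangle$, where $B=\sum_{\omega_k=1}A_k^\dagger|\psi\rangle\langle\psi|A_k$. By Eq.~\eqref{iso},
\begin{equation}\label{B}
\|B-\gamma_1P_1\|_1\leq C\sqrt z,\qquad BP_0=0 .
\end{equation}

\smallskip
{\it (c) The system is hotter: $T^2<u<\beta/2$.} Here $z=y$. By Eq.~\eqref{B},
\[
\sum\nolimits'w_{kij}\,p_i\geq\tr\rho(\Gamma-B)\geq n_2-Cy^{3/2}.
\]
Apply Eq.~\eqref{subset} to the non-principal triples and use Eq.~\eqref{secondary}. This gives $n_2\leq C(T\Pi+y^{1+\delta})$. Next, $\mathcal E\geq0$ implies
\[
n_1+\|H\|n_2\geq\tr\pi_sH\geq gy-Cy^2 .
\]
Eq.~\eqref{cool} now yields $-G\leq C(n_2+y^{1+2\delta})$. By Eq.~\eqref{absorb}, this is at most $CT\Pi$.

\smallskip
{\it (d) The system is colder: $v\equiv-u>T^2$.} Here $z=x$. A term of $G$ is negative only if $y^{\omega_k}<p_i/p_j<x^{\omega_k}$, and it is then at least $-v\omega_kw_{kij}x^{\omega_k}p_j$. By Eq.~\eqref{secondary}, the non-principal terms add up to at least $-Cvx^{1+2\delta}$.

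For the principal terms, put $\epsilon=yp_*$, $\ell=\ln(1/\epsilon)\geq s$ and $\xi_i=p_i/\epsilon$. Their sum is
\[
G_1=\epsilon\sum_{i\neq*}B_i(\xi_i-e^v)\ln\xi_i\geq-\epsilon(e^v-1)\sum_{i\neq*}B_i\ln\xi_i .
\]
By Eq.~\eqref{q}, $\xi_i\leq C\leq\ell$. For $0<\xi\leq\ell$ we have
\[
\ln\xi\leq\xi-1-\frac{f(\xi)}{\ell}=\frac{h(\epsilon\xi)-h(\epsilon)}{\epsilon\ell}.
\]
Indeed, the difference of the two sides vanishes with its derivative at $\xi=1$, and its second derivative is $\xi^{-2}-(\xi\ell)^{-1}\geq0$. Therefore
\begin{equation}\label{G1}
-G_1\leq\frac{e^v-1}{\ell}\sum_{i\neq*}B_i\,[h(p_i)-h(\epsilon)].
\end{equation}

The equality $S(\rho)=S(\pi_s)$ makes the leading terms of this bound cancel. Since $h(p_*)\geq1-q^2$, Eqs.~\eqref{q} and \eqref{Sgibbs} give
\[
\sum_{i\neq*}h(p_i)\leq S(\rho)+q^2\leq g\,h(y)(1+Cy^{2\delta}).
\]
By Eq.~\eqref{B}, $B_i\leq\gamma_1+C\sqrt x$. Since $B_*\leq C\|\chi\|^2$, also $\sum_{i\neq*}B_i\geq g\gamma_1-C\sqrt x$. Finally, $h(\epsilon)\geq p_*h(y)$. The sum in Eq.~\eqref{G1} is thus at most $Cx^{2\delta}h(y)$. As $e^vh(y)/\ell\leq2x$, we obtain
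\[
-G\leq C(1+v)\,x^{1+2\delta}.
\]

If $v\leq\beta$, Eq.~\eqref{absorb} gives Eq.~\eqref{goal}. If $v>\beta$, Eq.~\eqref{q} gives $xp_*/p_i\geq ce^v$ for $i\neq*$. The principal terms of $\Pi$ then add up to at least $cxv$, so $-G\leq Cx^{2\delta}\Pi\leq CT\Pi$. This completes the proof of Theorem~2.

\subsection{Bounding the performance of thermal machines}

Suppose that the system is coupled to several reservoirs, together or in turn, each satisfying the hypotheses of Theorem~2. Eq.~\eqref{rate} is linear in $\mathcal D$, so their contributions add. Let $Q_j$ be the heat absorbed from reservoir $j$ over a cycle. Then $\sum_jQ_j/(T_j+T_*)\leq0$. For an engine working between $T_h$ and $T_c<T_h$, the efficiency obeys
\begin{equation}\label{carnot}
\frac{Q_h+Q_c}{Q_h}\leq1-\frac{T_c+T_*}{T_h+T_*}<1-\frac{T_c}{T_h}.
\end{equation}
This holds for any drive $V(t)$, at any power, and remains informative at $T_c=0$. Theorem~2 therefore contains a constraint that Eq.~\eqref{spohn} does not. Heat is counted here with the fixed $H$, which is appropriate when the drive is weak or acts while the reservoirs are disconnected.

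In two situations the allowed shifts are easy to give. For a qubit with Bloch radius $r$, at angle $\theta$ from the excited state, $\mathcal E=\Delta r(1+\cos\theta)/2$. Let $\lambda$ be the population relaxation rate and $r_{\rm eq}$ the equilibrium radius. The Bloch equations give the dissipative change
\[
\dot{\mathcal E}=-\frac{\lambda\Delta}{2}(1+\cos\theta)\Big[r_{\rm eq}+\frac r2(1+\cos\theta)\Big]\leq0 .
\]
Since $\dot{\mathcal E}=-T_\rho G$, every $T_0>0$ is allowed.

For general $d$ and a reservoir at exactly $T=0$, Eq.~\eqref{linear} gives $-G\leq d\kappa(y+n)$ in the units of the proof. Moreover $y\leq d\|H\|n$ and $\Phi_E\geq\omega_{\min}n$, where $\omega_{\min}=\min_k\omega_k$. Restoring units, $\Pi_\Theta\geq0$ for such a reservoir whenever $T_0\leq\omega_{\min}\Delta/(2d^2\kappa\|H\|)$.

\section{The limits of the formulation}
\label{limits}

We first observe that Eq.~\eqref{entropy} is the only candidate among functions of $S$. Let $\phi$ be continuously differentiable, and suppose that $\phi'(S)\dot S+\Phi_E/\Theta(T)\geq0$ for all states and temperatures. On the Gibbs state at temperature $T'$ this reads
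\[
\Big[\frac1{\Theta(T)}-\frac{\phi'(S)}{T'}\Big]\Phi_E\geq0 .
\]
The current changes sign at $T'=T$, so the bracket vanishes there. Hence $\phi(S)$ equals $S_\Theta$ up to a constant. The next result therefore rules out every such $\phi$.

\smallskip
{\it Theorem 3. Fix jump operators with $\Gamma\neq0$, and suppose that (i) or (ii) fails. Then, for every effective temperature $\Theta$, there are states of full rank with $\Pi_\Theta<0$ at arbitrarily small $T>0$.}
\smallskip

Suppose that (i) fails. Let $K$ project on $\ker\Gamma$, so that $2\leq\tr K<d$. Take the lowest energy level not contained in $\ker\Gamma$. Some $A_k$ maps it non-trivially to a lower level, and thus $KA_k\neq0$. For $\rho\propto K+\epsilon(1-K)$ and $T=0$, Eq.~\eqref{sum} gives
\[
\dot S=\frac{\epsilon\ln\epsilon}{\tr K+O(\epsilon)}\sum_k\|KA_k\|_2^2,\qquad\Phi_E=O(\epsilon).
\]
As $\epsilon\to0$, $T_\rho$ tends to a finite positive value. So $\Pi_\Theta<0$ for small $\epsilon$, and this persists for small $T>0$ by continuity.

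Suppose now that (i) holds and (ii) fails, and set $\Delta=1$. Let $|a\rangle$, $a=1,\dots,g$, diagonalize $\Gamma P_1$, with eigenvalues $\gamma_a$ of mean $\bar\gamma$. Put $\xi_a=1+\epsilon(\bar\gamma-\gamma_a)$ and $r=\beta-\ln2$, and take
\[
\rho=Z_r^{-1}\Big[e^{-rH}(1-P_1)+2x\sum_a\xi_a|a\rangle\langle a|\Big].
\]
This state has the energy of $\pi_r$, so $S(\pi_r)-S(\rho)=S(\rho\Vert\pi_r)=O(x)$. Since $|\ud S(\pi_r)/\ud r|\geq re^{-r}/d^2$, we find $s=r+O(T)$.

In Eq.~\eqref{sum}, the terms with $i$ above the first excited level are $o(x)$. Hence
\[
\lim_{T\to0}\frac Gx=\sum_a\gamma_a(2\xi_a-1)\ln\xi_a .
\]
This equals $-\epsilon\sum_a(\gamma_a-\bar\gamma)^2+O(\epsilon^2)$, which is negative for small $\epsilon>0$. Finally,
\[
\frac{\Theta(T_\rho)}{T_\rho}\,\Pi_\Theta=G+s\Big[\frac{\Theta(T_\rho)}{\Theta(T)}-1\Big]\Phi_E .
\]
Here $\Phi_E=O(x)$ and $T_\rho-T=O(T^2)$. As $\Theta$ is Lipschitz with $\Theta(0)>0$, the last term is $O(Tx)$. This proves Theorem~3.

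The dependence of $T_*$ on $\kappa$ cannot be removed either. Fix $T_0$, take a non-degenerate spectrum with $d\geq3$, and let only the first excited level decay. Theorem~3 gives a strict violation. It survives when the other levels are given sufficiently weak decay channels, although (i) and (ii) then hold.

Some limitations remain. Our proof uses compactness and does not give the best $T_*$, or a numerical value for it in general. Like the standard rate, and unlike the Wehrl rate, $\Pi_\Theta$ can have an integrable singularity at a rank-deficient state. The entropy $S_\Theta$ depends on the spectrum of $H$ and is not additive over subsystems. Theorem~3 does not exclude entropies that depend on more than $S$.

\section{Conclusions}

We have extended the zero-temperature entropy production of Gaussian states to every finite-energy state of the damped oscillator and to generic finite-level systems, keeping the flux proportional to the heat current. Among functions of the von Neumann entropy, the entropy is fixed by the effective temperature, and conditions (i) and (ii) decide exactly when a finite-level system admits one. Whether $\Pi_\Theta$ is the mean of a stochastic quantity obeying a fluctuation theorem is left open.

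\end{document}
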